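\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\ri}{{\rm i}}
\newcommand{\PT}{{\mathcal{PT}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uf}{u_{\rm form}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}{Assumption}
\renewcommand\theass{{\upshape(\Roman{ass})}}

\begin{document}

\title[Bifurcation of $\PT$-symmetric bound states by shooting]{Bifurcation of $\PT$-symmetric bound states in the periodic Gross--Pitaevskii equation: a short proof by shooting}
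\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dohnal and Pelinovsky proved that bound states of the one-dimensional Gross--Pitaevskii equation with complex, periodic, $\PT$-symmetric coefficients bifurcate from the edges of a real spectral band, with an envelope given by the cubic nonlinear Schr\"odinger equation. We give a short proof of their theorem. Decaying solutions on a half-line are obtained from one Volterra equation, and the intermediate value theorem selects one that extends to the whole line by reflection. Neither the Bloch transform nor the linearization at the soliton is used. The proof requires only bounded coefficients and gives an error of order $\eps^{3/2}$ in $H^2(\R)$ at distance $\eps^2$ from the edge. This order is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This note concerns localized solutions of the stationary Gross--Pitaevskii (GP) equation
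\begin{equation}\label{GP}
-u''+V(x)u+\sigma(x)|u|^2u=\omega u,\qquad x\in\R,
\end{equation}
where $\omega$ is real and the coefficients are complex. A function $g$ on $\R$ is called \emph{$\PT$-symmetric} if $g(-x)=\overline{g(x)}$.

\begin{ass}\label{A:coef}
The functions $V,\sigma\in L^\infty(\R)$ are $2\pi$-periodic and $\PT$-symmetric.
\end{ass}

The spectrum of the linear part of \eqref{GP} is described by the operators
\[
L(k):=-\Big(\frac{d}{dx}+\ri k\Big)^2+V:\quad H^2_{\rm per}(0,2\pi)\to L^2(0,2\pi),
\]
with $k\in\B:=(-1/2,1/2]$. Their eigenpairs are denoted by $(\omega_m(k),p_m(\cdot,k))$, and each $\omega_m$ is extended to $\R$ with period one. We make the same spectral assumption as Dohnal and Pelinovsky \cite{DP}.

\begin{ass}\label{A:band}
There is an index $m$ such that $\omega_m(k)$ is algebraically simple for every $k\in\B$ and $\omega_m(\B)$ is a real interval $[a,b]$, separated from the remaining spectrum. Moreover, $\omega_m''(k_0)\neq0$ at the chosen edge $\omega_*=\omega_m(k_0)\in\{a,b\}$, where $k_0\in\B$.
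\end{ass}

We take $\omega$ just outside the band,
\begin{equation}\label{omega}
\omega=\omega_*+\eps^2\Omega,\qquad
\Omega:=\begin{cases}-1&\text{if }\omega_*=a,\\ +1&\text{if }\omega_*=b.\end{cases}
\end{equation}
The map $g\mapsto\overline{g(-\cdot)}$ preserves the one-dimensional kernel of $L(k_0)-\omega_*$. We can therefore choose $p:=p_m(\cdot,k_0)$ to be $\PT$-symmetric and of unit norm in $L^2(0,2\pi)$. The expected shape of the bound state is
\begin{equation}\label{ansatz}
\uf(x):=\eps A(\eps x)\phi(x),\qquad \phi(x):=e^{\ri k_0x}p(x),
\end{equation}
where the envelope solves the stationary nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
-\tfrac12\omega_m''(k_0)A''+\Gamma|A|^2A=\Omega A,\qquad \Gamma:=\langle\sigma|p|^2p,p^*\rangle .
\end{equation}
Here $\langle f,g\rangle:=\int_0^{2\pi}f\overline g\dd x$, and $p^*$ is the eigenfunction of the adjoint operator $L(k_0)^*$ for the eigenvalue $\omega_*$, normalized by $\langle p,p^*\rangle=1$.

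\begin{theorem}\label{T:main}
Suppose that Assumptions \ref{A:coef} and \ref{A:band} hold and that $A\in H^1(\R)$ is a $\PT$-symmetric solution of \eqref{NLS}. Then one can find $c>0$ and $\eps_0\in(0,1)$ such that, whenever $0<\eps<\eps_0$, equation \eqref{GP} with $\omega$ given by \eqref{omega} has a $\PT$-symmetric solution $u\in H^2(\R)$ with
\begin{equation}\label{main}
\|u-\uf\|_{H^2(\R)}\le c\,\eps^{3/2}.
\end{equation}
In particular, $\|u-\uf\|_{H^s(\R)}\le c\,\eps^{r+1/2}$ for all $1/2<s\le2$ and $0<r<1/2$.
\end{theorem}

\begin{remark}
The last assertion is \cite[Theorem 1]{DP}, where it is also assumed that $\sigma\in H^s_{\rm per}(0,2\pi)$. The coefficient $\Gamma$ in \eqref{NLS} is the one used in the proof in \cite[Section 3.5]{DP}. The integral displayed for it in the introduction of \cite{DP} has $p_m(-x,-k_0)$ in place of $p^*(x)$, and this factor has to be read with the normalization $\langle p,p^*\rangle=1$ of \cite[Section 2]{DP}. We return to this point in Section \ref{S:revisited}.
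\end{remark}

\begin{remark}
The proof in \cite{DP}, the only earlier one known to us, is a Lyapunov--Schmidt reduction in Bloch variables. It splits the solution into four components, runs three nested fixed point arguments, and inverts the linearized NLS operator on a symmetric subspace. Reductions of this kind were used for real potentials in \cite{DPS,DU,IW} and later for Maxwell's equations in \cite{DR}. For smooth real even potentials, \cite{IW} also gives higher-order terms. Formal expansions at a band edge can be found in \cite{PSK} and, in the $\PT$-symmetric case, in \cite{NY}. The proof below needs one contraction and one sign change of a real function. Unlike the reduction method, it is tied to one space dimension.
\end{remark}

\begin{remark}
The idea of shooting from infinity, with the phase invariance leaving a single real parameter, comes from numerical work on $\PT$-symmetric modes; see \cite{ZKK} and \cite[Section 3.2]{ABFSZ}. The other tools are classical: Floquet theory \cite{Eastham}, the Volterra equation for Jost solutions, first-order averaging \cite{SVM}, and Bielecki's weighted norm \cite{Bielecki}. Our contribution is to set up the shooting in the Floquet basis of the gap. In this basis it is uniform up to the band edge, and the matching condition has an explicit limit.
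\end{remark}

Section \ref{S:linear} describes the linear equation near the edge. Theorem \ref{T:main} is proved in Section \ref{S:proof}. Section \ref{S:revisited}, which is not needed for the proof, shows that the exponent in \eqref{main} is optimal and that the normalization of $\Gamma$ is forced.

\section{The band edge and the Floquet solutions in the gap}\label{S:linear}

We quote two standard facts about an algebraically simple eigenvalue; see \cite[Sections III.6, VII.1 and VII.2]{Kato}. First, the adjoint eigenspace is one-dimensional and is not orthogonal to $p$. Second, $(\omega_*,p)$ extends to an eigenpair of $L(k)$ that is holomorphic for complex $k$ near $k_0$, with values in $\C\times H^2_{\rm per}(0,2\pi)$. Because the band is isolated, this eigenvalue equals $\omega_m(k)$ for real $k$. We keep the notation $(\omega_m(k),p_m(\cdot,k))$ for the extension.

The mean value of a $2\pi$-periodic function $g$ is denoted by $\M(g)$.

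\begin{lemma}\label{L:edge}
We have $k_0\in\{0,1/2\}$, the function $\omega_m$ is even about $k_0$, and $\frac12\omega_m''(k_0)=-\Omega/\lambda^2$ for some $\lambda>0$. Furthermore, $\M(\phi^2)\ne0$ and
\begin{equation}\label{Gamma}
\Gamma=\frac{\M(\sigma|\phi|^2\phi^2)}{\M(\phi^2)}\in\R .
\end{equation}
\end{lemma}

\begin{proof}
On the real axis, $\omega_m$ has a minimum at $k_0$ if $\Omega=-1$ and a maximum if $\Omega=1$. Hence $\omega_m'(k_0)=0$ and $\Omega\,\omega_m''(k_0)<0$.

The period map of $-f''+Vf=\omega f$ has determinant one, and its trace $\Delta(\omega)$ is an entire function. For $\omega=\omega_m(k)$, the solution $e^{\ri kx}p_m(x,k)$ shows that $e^{2\pi\ri k}$ is an eigenvalue of this map. Thus
\[
\Delta(\omega_m(k))=2\cos(2\pi k).
\]
Differentiating once at $k_0$ gives $\sin(2\pi k_0)=0$. Differentiating twice gives $\Delta'(\omega_*)\ne0$, so $\Delta$ is injective near $\omega_*$. Since $\cos(2\pi k)$ is even about $k_0$, so is $\omega_m$.

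As $2k_0\in\Z$, the function $e^{-\ri k_0x}\overline\phi$ is $2\pi$-periodic. It lies in the kernel of $L(k_0)^*-\omega_*$, so it is a nonzero multiple of $p^*$. This gives $\M(\phi^2)\neq0$ and the quotient in \eqref{Gamma}. The quotient is real because the mean of a $\PT$-symmetric function is real.
\end{proof}

Giving $k-k_0$ imaginary values now produces the solutions in the gap.

\begin{lemma}\label{L:floquet}
For small $\eps>0$ and $\omega$ as in \eqref{omega}, the equation $-f''+Vf=\omega f$ has solutions
\[
f_\pm(x)=e^{\pm\mu x}\phi_\pm(x),\qquad f_+(x)=\overline{f_-(-x)},
\]
where $\mu>0$, $\phi_\pm(x+2\pi)=e^{2\pi\ri k_0}\phi_\pm(x)$, and
\begin{equation}\label{mu}
\mu=\lambda\eps+O(\eps^3),\qquad \|\phi_\pm-\phi\|_{L^\infty(\R)}=O(\eps).
\end{equation}
Their Wronskian $W:=f_-f_+'-f_-'f_+$ satisfies
\begin{equation}\label{W}
\mu W=-2\Omega\,\eps^2\M(\phi^2)+O(\eps^3).
\end{equation}
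\end{lemma}

\begin{proof}
By Lemma \ref{L:edge}, the Taylor series of $\omega_m$ at $k_0$ contains only even powers, and its coefficients are real. Therefore
\[
E(\mu):=\omega_m(k_0+\ri\mu)=\omega_*+\Omega\mu^2/\lambda^2+O(\mu^4)
\]
is real for small real $\mu$. Put $\phi_-(x):=e^{\ri k_0x}p_m(x,k_0+\ri\mu)$ and $\phi_+(x):=\overline{\phi_-(-x)}$. Then $\phi_\pm=\phi+O(\mu)$ uniformly in $x$. The function $f_-$ solves $-f''+Vf=E(\mu)f$, and by the symmetry of $V$ so does $f_+$.

The derivative $h:=\partial_\mu f_-=-xf_-+e^{-\mu x}\partial_\mu\phi_-$ solves $-h''+Vh=E(\mu)h+E'(\mu)f_-$. Hence
\[
(hf_+'-h'f_+)'=E'(\mu)\,\phi_-\phi_+ .
\]
By the formula for $h$, the function $hf_+'-h'f_+$ equals $-xW$ plus a $2\pi$-periodic function. Integration over a period yields the classical group velocity identity
\[
W=-E'(\mu)\,\M(\phi_-\phi_+).
\]
Finally, the equation $E(\mu)=\omega_*+\eps^2\Omega$ has a real root $\mu=\lambda\eps+O(\eps^3)$. At this root $\mu E'(\mu)=2\Omega\eps^2+O(\eps^4)$, and \eqref{W} follows.
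\end{proof}

\section{Shooting from infinity; proof of Theorem \ref{T:main}}\label{S:proof}

After identifying the envelope, we proceed in three steps.
\begin{enumerate}
\item Construct decaying solutions on $[0,\infty)$, close to translates of $\uf$'s envelope times $\phi$ and labelled by $t\in[1/2,2]$.
\item Choose $t$ and a constant phase so that the solution extends to $\R$ by $\PT$-symmetry.
\item Compare the result with $\uf$.
\end{enumerate}
Throughout, $\eps$ is small. The constants $c$, $c_1$, $K$ and those implied by $O(\cdot)$ do not depend on $\eps$, $t$ or $x$.

\subsection{The envelope}

By Lemma \ref{L:edge}, equation \eqref{NLS} reads $A''=\lambda^2(1-\Omega\Gamma|A|^2)A$ with real $\Gamma$. Hence $A\in H^2(\R)\cap C^2(\R)$, and the two first integrals
\[
{\rm Im}(\overline AA'),\qquad |A'|^2-\lambda^2|A|^2\big(1-\tfrac12\Omega\Gamma|A|^2\big)
\]
vanish, since they tend to zero at infinity. By symmetry, $\alpha:=A(0)$ is real and $A'(0)$ is imaginary. If $\alpha=0$, the second integral gives $A'(0)=0$. Then $A\equiv0$, and we take $u\equiv0$. If $\alpha\ne0$, the first integral gives $A'(0)=0$ and the second gives $\Gamma\alpha^2=2\Omega$. By uniqueness for the initial value problem, we are left with
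\begin{equation}\label{sech}
A(X)=\alpha\sech(\lambda X),\qquad \alpha\in\R,\qquad \Gamma\alpha^2=2\Omega .
\end{equation}

\subsection{Decaying solutions on the half-line}

For $x\ge0$ and $t\in[1/2,2]$ set
\[
\xi(x):=te^{-2\mu x}\in(0,2],\qquad \rho(x):=-\frac{\alpha^2\eps^2}{\mu W}\,\sigma(x).
\]
By \eqref{Gamma}, \eqref{W} and \eqref{sech},
\begin{equation}\label{rho}
\|\rho\|_{L^\infty}\le c,\qquad \M(\rho|\phi|^2\phi^2)=1+O(\eps).
\end{equation}
We look for a solution of \eqref{GP} on $[0,\infty)$ of the form
\begin{equation}\label{v}
v=2\alpha\eps\sqrt{\xi}\,w,
\end{equation}
with $w$ bounded and continuous. Since $2\sqrt\xi/(1+\xi)=\sech(\mu x-\frac12\log t)$, we expect $w$ to be close to $w_t^0:=\phi/(1+\xi)$. Variation of constants suggests the Volterra equation
\begin{equation}\label{Volterra}
w=T_tw:=B_-[w]\,\phi_-+B_+[w]\,\phi_+,
\end{equation}
where
\begin{align*}
B_-[w](x)&:=1-4\mu\int_x^\infty\xi\,\phi_+\,\rho|w|^2w\dd y,\\
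B_+[w](x)&:=\frac{4\mu}{\xi(x)}\int_x^\infty\xi^2\phi_-\,\rho|w|^2w\dd y .
\end{align*}
Indeed, if $w$ solves \eqref{Volterra}, then $v=C_-f_-+C_+f_+$ with
\begin{equation}\label{C}
C_-:=2\alpha\eps\sqrt t\,B_-[w],\qquad C_+:=2\alpha\eps\sqrt t\,e^{-2\mu x}B_+[w].
\end{equation}
Differentiation gives $C_\pm'=\pm W^{-1}f_\mp\,\sigma|v|^2v$. Consequently
\begin{equation}\label{vprime}
v'=C_-f_-'+C_+f_+',\qquad v''=(V-\omega)v+\sigma|v|^2v,
\end{equation}
so $v$ solves \eqref{GP} on $[0,\infty)$.

\begin{lemma}\label{L:half}
Equation \eqref{Volterra} has a bounded continuous solution $w_t$ with
\begin{equation}\label{B}
B_-[w_t]=\frac1{(1+\xi)^2}+O(\eps),\qquad B_+[w_t]=\frac{\xi}{(1+\xi)^2}+O(\eps),
\end{equation}
and $w_t=w_t^0+O(\eps)$. The numbers $b_\pm(t):=B_\pm[w_t](0)$ depend continuously on $t\in[1/2,2]$.
\end{lemma}

\begin{proof}
We first show that \eqref{B} holds with $w_t^0$ in place of $w_t$. Let $g$ be either of the functions $\phi_\pm\rho|\phi|^2\phi$. It is $2\pi$-periodic and uniformly bounded, and $\M(g)=1+O(\eps)$ by \eqref{mu} and \eqref{rho}. For $j=1,2$ we claim that
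\begin{equation}\label{average}
4\mu\int_x^\infty\frac{g\,\xi^j}{(1+\xi)^3}\dd y=\int_0^{\xi(x)}\frac{2\eta^{j-1}}{(1+\eta)^3}\dd\eta+O\big(\eps\,\xi(x)^j\big).
\end{equation}
For the constant part $\M(g)$ of $g$, substitute $\eta=\xi(y)$, using $\xi'=-2\mu\xi$. The remaining part $g-\M(g)$ has a uniformly bounded primitive vanishing at $x$, and the derivative of $\xi^j(1+\xi)^{-3}$ is $O(\mu\xi^j)$. After an integration by parts, this part contributes at most $c\mu^2\int_x^\infty\xi^j\dd y\le c\mu\,\xi(x)^j$. This proves \eqref{average}.

The integral on the right of \eqref{average} equals $1-(1+\xi)^{-2}$ for $j=1$ and $\xi^2(1+\xi)^{-2}$ for $j=2$. Thus $B_\pm[w_t^0]$ have the form \eqref{B}. Their sum is $(1+\xi)^{-1}+O(\eps)$, so \eqref{mu} gives
\begin{equation}\label{residual}
\|T_tw_t^0-w_t^0\|_{L^\infty}\le c_1\eps .
\end{equation}

Next, let $D$ be the set of continuous functions $w$ on $[0,\infty)$ with $|w|\le\|\phi\|_{L^\infty}+1$. Since $\xi(y)\le\xi(x)$ for $y\ge x$, there is a constant $K>0$ such that each of the three maps $S=B_-,B_+,T_t$ satisfies
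\[
|Sw-S\tilde w|(x)\le K\mu\int_x^\infty e^{-2\mu y}|w-\tilde w|(y)\dd y,\qquad w,\tilde w\in D.
\]
The weight $\beta(x):=\exp(Ke^{-2\mu x})$ takes values in $[1,e^K]$, and
\[
K\mu\int_x^\infty e^{-2\mu y}\beta(y)\dd y=\tfrac12\big(\beta(x)-1\big).
\]
Hence the norm $\|w\|_*:=\|w/\beta\|_{L^\infty}$ is equivalent to the supremum norm, uniformly in $\eps$, and in this norm all three maps are Lipschitz on $D$ with constant $1/2$.

The ball $\|w-w_t^0\|_*\le2c_1\eps$ lies in $D$, and by \eqref{residual} it is mapped into itself by $T_t$. The contraction principle gives a fixed point $w_t$ in this ball. The Lipschitz bound for $B_\pm$ carries \eqref{B} over from $w_t^0$ to $w_t$.

Finally, for fixed $w\in D$ the functions $B_\pm[w]$ are affine in $t$, with uniformly bounded coefficients. Therefore
\[
\|w_t-w_{t'}\|_*\le2\|T_tw_{t'}-T_{t'}w_{t'}\|_*\le c|t-t'|,
\]
and $b_\pm$ are continuous.
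\end{proof}

\subsection{Matching at the origin}

Since $\xi(0)=t$, formula \eqref{B} gives
\[
|b_-(t)|-|b_+(t)|=\frac{1-t}{(1+t)^2}+O(\eps).
\]
This continuous function is positive at $t=1/2$ and negative at $t=2$. Fix a zero $t$ of it. Then $t=1+O(\eps)$, and the numbers $b_\pm=\frac14+O(\eps)$ have the same modulus. With principal values of the argument, put
\[
\theta:=-\tfrac12(\arg b_-+\arg b_+)=O(\eps).
\]
The numbers $e^{\ri\theta}b_-$ and $e^{\ri\theta}b_+$ are complex conjugates. By \eqref{C}, so are $z:=e^{\ri\theta}C_-(0)$ and $e^{\ri\theta}C_+(0)$.

The function $u:=e^{\ri\theta}v$ also solves \eqref{GP} on $[0,\infty)$. We have $f_+(0)=\overline{f_-(0)}$ and $f_+'(0)=-\overline{f_-'(0)}$, so \eqref{vprime} gives
\[
u(0)=2\,{\rm Re}\big(zf_-(0)\big),\qquad u'(0)=2\ri\,{\rm Im}\big(zf_-'(0)\big).
\]
Extend $u$ to $x<0$ by $u(x):=\overline{u(-x)}$. By Assumption \ref{A:coef} the extension solves \eqref{GP} for $x<0$. It is $C^1$ across the origin because $u(0)$ is real and $u'(0)$ is imaginary. Thus $u\in H^2_{\rm loc}(\R)$ is a $\PT$-symmetric solution of \eqref{GP} on $\R$.

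\subsection{Distance from the formal ansatz}

From \eqref{v}, Lemma \ref{L:half}, $t=1+O(\eps)$ and $\theta=O(\eps)$ we obtain
\[
u(x)=\eps\alpha\sech(\mu x)\phi(x)+O(\eps^2e^{-\mu x}),\qquad x\ge0.
\]
By \eqref{mu} and the mean value theorem,
\[
|\sech(\mu x)-\sech(\lambda\eps x)|\le c\,\eps^3x\,e^{-3\lambda\eps x/4}\le c\,\eps^2e^{-\lambda\eps x/2}.
\]
The error $R:=u-\uf$ is $\PT$-symmetric, and so
\begin{equation}\label{pointwise}
|R(x)|\le c\,\eps^2e^{-\lambda\eps|x|/2},\qquad x\in\R .
\end{equation}
Equation \eqref{GP} and $\phi''=(V-\omega_*)\phi$ give
\begin{equation}\label{Rxx}
R''=(V-\omega_*)R+(\sigma|u|^2-\eps^2\Omega)u-2\eps^2A'(\eps x)\phi'-\eps^3A''(\eps x)\phi .
\end{equation}
The functions $V,\sigma,\phi,\phi'$ are bounded, and $|u|\le c\,\eps e^{-\lambda\eps|x|/2}$. Hence $R''$ also obeys the bound \eqref{pointwise}, almost everywhere. We conclude that $u\in H^2(\R)$ and
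\[
\|R\|_{H^2(\R)}\le c\big(\|R\|_{L^2(\R)}+\|R''\|_{L^2(\R)}\big)\le c\,\eps^{3/2}.
\]
This proves Theorem \ref{T:main}. \qed

\section{The error bound and the cubic coefficient revisited}\label{S:revisited}

\begin{proposition}\label{P:sharp}
In the setting of Theorem \ref{T:main}, let $A\not\equiv0$ and $s>1/2$. For each small $\eps>0$ let $\tilde u\in H^s(\R)$ be any solution of \eqref{GP} with $\omega$ as in \eqref{omega}.
\begin{itemize}
\item[(i)] If $V$ is not constant, then $\|\tilde u-\uf\|_{H^2(\R)}$ is not $o(\eps^{3/2})$.
\item[(ii)] If $\|\tilde u-\kappa\uf\|_{H^s(\R)}=o(\eps^{3/4})$ for a constant $\kappa>0$, then $\kappa=1$.
\end{itemize}
\end{proposition}

\begin{proof}
The equation shows that $\tilde u\in H^2(\R)$. We use the limit
\[
\eps\int_\R G(\eps x)g(x)\dd x\to\M(g)\int_\R G\dd X,
\]
valid for $G\in L^1(\R)$ and bounded $2\pi$-periodic $g$.

(i) Identity \eqref{Rxx} holds with $\tilde u$ in place of $u$. Since $V$ is not constant, $\phi'\not\equiv0$, and the $L^2$-norm of $2\eps^2A'(\eps x)\phi'$ has exact order $\eps^{3/2}$. If the error were $o(\eps^{3/2})$ in $H^2(\R)$, all other terms of \eqref{Rxx} would be $o(\eps^{3/2})$ in $L^2(\R)$, a contradiction.

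(ii) Let $u$ be the solution from Theorem \ref{T:main}. Multiply the equation for $u$ by $\tilde u$ and the equation for $\tilde u$ by $u$, subtract, and integrate. This gives
\[
\int_\R\sigma\big(|u|^2-|\tilde u|^2\big)u\tilde u\dd x=0 .
\]
In $L^4(\R)$ the function $\uf$ is $O(\eps^{3/4})$, while $u-\uf$ and $\tilde u-\kappa\uf$ are $o(\eps^{3/4})$. Dividing by $\eps^3$ and letting $\eps\to0$, we find
\[
\kappa(1-\kappa^2)\,\Gamma\,\M(\phi^2)\int_\R A^4\dd X=0 .
\]
Hence $\kappa=1$.
\end{proof}

\begin{remark}
If $p^*$ is rescaled by a positive factor to have unit norm, then $\Gamma$ is multiplied by $\nu:=|\int_0^{2\pi}\phi^2\dd x|$ and $A$ by $\nu^{-1/2}$. We have $\nu<1$ unless $\phi$ is a constant multiple of a real function, which forces $V$ to be real. By Proposition \ref{P:sharp}(ii), for non-real $V$ the bound $c\,\eps^{r+1/2}$ would then fail for every $r>1/4$. This is why the normalization $\langle p,p^*\rangle=1$ is needed in \eqref{NLS}.
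\end{remark}

\begin{thebibliography}{99}

\bibitem{ABFSZ} G.~L. Alfimov, I.~V. Barashenkov, A.~P. Fedotov, V.~V. Smirnov and D.~A. Zezyulin, \emph{Global search for localised modes in scalar and vector nonlinear Schr\"odinger-type equations}, Physica D \textbf{397} (2019); arXiv:1809.00484.

\bibitem{Bielecki} A. Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem{DP} T. Dohnal and D. Pelinovsky, \emph{Bifurcation of nonlinear bound states in the periodic Gross--Pitaevskii equation with $\PT$-symmetry}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 171--204. References in the text are to arXiv:1702.03469.

\bibitem{DPS} T. Dohnal, D. Pelinovsky and G. Schneider, \emph{Coupled-mode equations and gap solitons in a two-dimensional nonlinear elliptic problem with a separable periodic potential}, J. Nonlinear Sci. \textbf{19} (2009), 95--131.

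\bibitem{DR} T. Dohnal and G. Romani, \emph{Justification of the asymptotic coupled mode approximation of out-of-plane gap solitons in Maxwell equations}, arXiv:2010.03473.

\bibitem{DU} T. Dohnal and H. Uecker, \emph{Coupled mode equations and gap solitons for the 2D Gross--Pitaevskii equation with a non-separable periodic potential}, Physica D \textbf{238} (2009), 860--879.

\bibitem{Eastham} M.~S.~P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, Edinburgh, 1973.

\bibitem{IW} B. Ilan and M.~I. Weinstein, \emph{Band-edge solitons, nonlinear Schr\"odinger/Gross--Pitaevskii equations and effective media}, Multiscale Model. Simul. \textbf{8} (2010), 1055--1101.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{NY} S. Nixon and J. Yang, \emph{Exponential asymptotics for solitons in $\PT$-symmetric periodic potentials}, Stud. Appl. Math. \textbf{133} (2014); arXiv:1405.2827.

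\bibitem{PSK} D.~E. Pelinovsky, A.~A. Sukhorukov and Yu.~S. Kivshar, \emph{Bifurcations and stability of gap solitons in periodic potentials}, Phys. Rev. E \textbf{70} (2004), 036618.

\bibitem{SVM} J.~A. Sanders, F. Verhulst and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed., Springer, New York, 2007.

\bibitem{ZKK} D.~A. Zezyulin, Y.~V. Kartashov and V.~V. Konotop, \emph{Stability of localized modes in $\PT$-symmetric nonlinear potentials}, arXiv:1111.0898.

\end{thebibliography}

\end{document}
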